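\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Cp}{\operatorname{Cap}_p}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Di}{D^{1,p}}
\newcommand{\Ne}{N^{1,p}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\td}{\tilde d}
\newcommand{\hd}{\hat d}

\begin{document}
\title[Quasihomotopies and paths of Newtonian maps]{Quasihomotopies and paths of Newtonian maps: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Soultanis's two theorems comparing $p$-quasihomotopy with path homotopy for Sobolev maps between metric spaces. One reduces to the convexity of a single function of one variable, the other to the Borel--Cantelli lemma for capacity. The lifting criterion and the compactness theorem for controlled homotopies follow from the first construction.
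\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimizing an energy in a homotopy class is a classical way of producing harmonic maps. For nonpositively curved targets the theory goes back to Eells and Sampson \cite{ES}, and Korevaar and Schoen \cite{KS} and Jost \cite{Jo} extended it to singular spaces. Since maps of finite energy may be discontinuous, the meaning of homotopy has to be settled first. Between manifolds one can restrict the maps to generic skeleta, as White did \cite{Wh}, or study the path components of the Sobolev space, as Brezis and Li did \cite{BL}. Hang and Lin \cite{HL} related the two approaches.

For maps on metric measure spaces Soultanis \cite{S1} introduced $p$-quasihomotopy, that is, homotopy off open sets of small capacity, and compared it with path homotopy. His later papers treat energy minimizers \cite{S2} and maps between manifolds \cite{S3}. The purpose of this note is to simplify the proofs of the comparison.

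\subsection{Main results}
Throughout, $1<p<\infty$ and $(X,d,\mu)$ is a complete metric space with a doubling measure that supports a weak $(1,p)$-Poincar\'e inequality. The target $(Y,d_Y)$ is a complete separable metric space. We write $\Di(X;Y)$ for the Dirichlet class and $g_u$ for the minimal $p$-weak upper gradient of $u$.

\medskip\noindent\emph{Topology.} The \emph{Ohta topology} on $\Di(X;Y)$ (see \cite{Oh,S1}) is generated by the pseudometrics
\[ \int_\Omega d_Y(u,v)\ud\mu+\|g_u-g_v\|_p,\qquad \Omega\subset X\text{ a bounded domain}. \]

\medskip\noindent\emph{Homotopy.} A \emph{$p$-quasihomotopy} from $u$ to $v$ is a map $H:X\times[0,1]\to Y$ such that, for each $\varepsilon>0$, there is an open set $E$ with $\Cp(E)<\varepsilon$ for which $H$ restricts to a continuous homotopy from $u|_{X\setminus E}$ to $v|_{X\setminus E}$.

\medskip The main results are the following two theorems.

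\begin{theorem}\label{A}
Let $Y$ be locally convex. Any two $p$-quasihomotopic maps $u,v\in\Di(X;Y)$ are joined by a path in $\Di(X;Y)$ that is continuous in the Ohta topology.
\end{theorem}

\begin{theorem}\label{B}
Let $\beta>1/p$ and let $h_t\in\Di(X;Y)$, $0\le t\le1$. Assume that there are constants $C$ and $C_K$ such that
\[ \|g_{d_Y(h_t,h_s)}\|_p\le C|t-s|^\beta,\qquad \int_Kd_Y(h_t,h_s)\ud\mu\le C_K|t-s|^\beta \]
for all $s,t\in[0,1]$ and all compact $K\subset X$. Then $h_0$ and $h_1$ are $p$-quasihomotopic.
\end{theorem}

Theorem \ref{A} is \cite[Theorem 1.1]{S1}. Theorem \ref{B} is \cite[Theorem 1.2]{S1} when $\beta=1$ and $Y$ is geodesic. The proof of Theorem \ref{A} also yields \cite[Theorem 1.6 and Corollary 6.1]{S1}, which we state next. The diagonal cover $\phi:\hY\to Y\times Y$ is recalled in Section \ref{s:lift}.

\begin{corollary}\label{C}
Let $Y$ be connected and locally convex. Maps $u,v\in\Di(X;Y)$ are $p$-quasihomotopic exactly when $(u,v)=\phi\circ F$ for some $F\in\Di(X;\hY)$.
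\end{corollary}

\begin{corollary}\label{D}
Assume in addition that $X$ and $Y$ are compact. Let $v,u_j\in\Ne(X;Y)$, let $u_j\to u$ in $L^p(X;Y)$, and let $H_j$ be $p$-quasihomotopies from $v$ to $u_j$ with
\[ \sup_j\Big(\|g_{u_j}\|_p+\int_X\ell(H_j(x,\cdot))\ud\mu(x)\Big)<\infty. \]
Then $u$ has a representative in $\Ne(X;Y)$ that is $p$-quasihomotopic to $v$.
\end{corollary}

We do not revisit the results of \cite{S1} that are specific to manifolds.

\subsubsection*{Relation to earlier proofs}
The path in Theorem \ref{A} is the geodesic homotopy used in \cite{S1}, and the gradient bounds for it also appear there. Convexity of energy along such homotopies is classical \cite{KS,Jo}. In \cite[Subsections 2.1--2.2]{S1} the path is studied inside $Y$, through perturbation lemmas for local geodesics, local convexity estimates and subdivision of curves. Continuity of its gradients is then obtained from weak compactness, Mazur's lemma and uniform convexity of $L^p$. Here we lift the homotopy along a whole curve at once, and every gradient bound is read off from one convex function. Convexity also makes the gradients converge pointwise, so dominated convergence replaces the weak convergence argument. The geometric input is the Cartan--Hadamard theorem, on which \cite{S1} relies as well.

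The proof of Theorem \ref{B} in \cite[Subsection 2.3]{S1} forms a $p$-variation function from dyadic increments, shows by Minkowski's inequality and Mazur's lemma that it is a Sobolev function, and ends with the Arzel\`a--Ascoli theorem. We keep the increments and simply discard the sets where they are large. This is Kolmogorov's proof of his continuity criterion with capacity in place of probability, an idea familiar in stochastic analysis; see \cite{Re} and \cite[Section 2.4]{DHP}.

\subsection*{Outline}
The rest of this section lists the textbook facts that we use. Theorems \ref{A} and \ref{B} are proved, independently of each other, in Section \ref{s:hom}. The corollaries are proved in Section \ref{s:lift}. No proof uses a result of \cite{S1,S2,S3}.

\subsubsection*{Notation and convention}
The length of a path $c$ is $\ell(c)$, and $\|\cdot\|_p$ is the norm of $L^p(X)$. A \emph{curve} is a nonconstant rectifiable path $\gamma:[0,1]\to X$. A property holds for \emph{almost every curve} if, for some Borel function $0\le\rho\in L^p(X)$, it holds whenever $\int_\gamma\rho<\infty$. The measure $\mu$ is Borel regular, and positive and finite on balls. Closed balls in $X$ are compact.

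\subsection{Upper gradients and capacity}
A Borel function $g\ge0$ is a \emph{$p$-weak upper gradient} of $u:X\to Y$ if
\[ d_Y(u(\gamma(0)),u(\gamma(1)))\le\int_\gamma g \]
for almost every curve, and an \emph{upper gradient} if this holds for every curve. The class $\Di(X;Y)$ consists of the measurable maps with a $p$-weak upper gradient in $L^p(X)$, and $\Ne(X;Y)$ of those that are also $p$-integrable. The capacity $\Cp(E)$ is the infimum of $\|w\|_p^p+\|g\|_p^p$ over measurable $w:X\to[0,1]$ with $w=1$ on $E$ and upper gradients $g$ of $w$. Allowing $p$-weak upper gradients gives the same value. Maps that agree \emph{quasieverywhere} (q.e.), meaning off a set of zero capacity, are identified. The following facts are in \cite[Chapters 5--7]{HKST}.

\begin{itemize}
\item[(F1)] Each $u\in\Di(X;Y)$ has a $p$-weak upper gradient $g_u$ that is a.e.\ smallest among the $p$-integrable ones. It is unaffected by changing $u$ on a set of zero capacity, and $\ell(u\circ\gamma)\le\int_\gamma g_u$ for almost every curve.
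\item[(F2)] (Fuglede's lemma.) If Borel functions $g_n$ converge in $L^p(X)$ to a Borel function $g$, then some subsequence satisfies $\int_\gamma|g_n-g|\to0$ for almost every curve.
\item[(F3)] $\Cp$ is countably subadditive, and $\mu\le\Cp$.
\end{itemize}

\subsection{Consequences of the Poincar\'e inequality}
For the next two facts see \cite[Chapters 7--9]{HKST} or, for real functions, \cite[Chapters 4--5]{BB}.

\begin{itemize}
\item[(F4)] Every $f\in\Di(X;\R)$ is integrable on each ball $B$, and the Sobolev--Poincar\'e inequality gives $\|f\|_{L^p(B)}\le C_B(\|f\|_{L^1(B)}+\|g_f\|_p)$.
\item[(F5)] Every $u\in\Di(X;Y)$ is $p$-quasicontinuous: there are open sets $E$ of arbitrarily small capacity with $u|_{X\setminus E}$ continuous. A set of zero capacity lies in open sets of arbitrarily small capacity.
\end{itemize}

\subsection{Locally convex spaces}
Geodesics are parametrized on $[0,1]$ with constant speed. A geodesic space is a \emph{Busemann space} if the distance between $\sigma(t)$ and $\sigma'(t)$ is a convex function of $t$ for any two geodesics $\sigma,\sigma'$. A metric space is \emph{locally convex} if every point has a neighbourhood that is a Busemann space.

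\begin{theorem}[Cartan--Hadamard; \cite{AB}, {\cite[Theorem II.4.1]{BH}}]
A complete, connected, locally convex space $Y$ has a universal covering $\pi:\tY\to Y$, and $\tY$ is a Busemann space for the metric
\[ \td(a,b)=\inf\{\ell(\pi\circ c): c\text{ is a path from $a$ to $b$}\}. \]
\end{theorem}

By convexity there is only one geodesic $\sigma_{ab}$ from $a$ to $b$, and $\sigma_{ab}(t)$ is continuous in $(a,b,t)$. By the definition of $\td$, deck transformations are isometries, and
\begin{equation}\label{cover}
d_Y(\pi(a),\pi(b))\le\td(a,b)\le\ell(\pi\circ c)\quad\text{for every path $c$ from $a$ to $b$.}
\end{equation}
If $Y$ is disconnected, its components are open and closed, and we let $\tY$ be the disjoint union of their universal covers. We only ever measure distances within one component of $\tY$.

\section{Comparing the two homotopies}\label{s:hom}

\subsection{From a quasihomotopy to a path}
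We need the fact that a typical curve avoids small sets. It is \cite[Lemma 2.6]{S1}; compare also \cite[Remark 3.5]{Sh}. Here is a direct proof.

\begin{lemma}\label{avoid}
If $\Cp(E_n)<2^{-n}$ for all $n$, then almost every curve misses some $E_n$.
\end{lemma}

\begin{proof}
Choose $w_n:X\to[0,1]$, equal to $1$ on $E_n$, with an upper gradient $\rho_n$ such that $\|w_n\|_p^p+\|\rho_n\|_p^p<2^{-n}$. Let $W_n\ge w_n$ be Borel and equal to $w_n$ a.e. Since $\sum_n(W_n+\rho_n)\in L^p(X)$, almost every curve satisfies $\int_\gamma(W_n+\rho_n)\to0$. If $\gamma$ meets $E_n$, then $w_n\ge1-\int_\gamma\rho_n$ at every point of $\gamma$, so that $\int_\gamma W_n\ge\ell(\gamma)(1-\int_\gamma\rho_n)$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $H$ be a $p$-quasihomotopy from $u$ to $v$. Choose open sets $E_n$ with $\Cp(E_n)<2^{-n}$ off which $H$ is a continuous homotopy. On the set $\bigcap_nE_n$, which has zero capacity, redefine $u$, $v$ and $H$ to equal a fixed point of $Y$.

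\smallskip\noindent\emph{Step 1: the path.}
For $x\in X$, let $a,b\in\tY$ be the endpoints of a lift of the path $H(x,\cdot)$, and put
\[ h_t(x)=\pi(\sigma_{ab}(t)),\qquad l(x)=\td(a,b). \]
Two lifts differ by a deck transformation, so the choice does not matter. We have $h_0=u$, $h_1=v$ and, by \eqref{cover},
\begin{equation}\label{speed}
d_Y(h_t(x),h_s(x))\le|t-s|\,l(x).
\end{equation}
Each point of $X\setminus E_n$ has a relative neighbourhood $V$ on which $u$ lifts continuously. By the homotopy lifting property \cite[Proposition 1.30]{Ha}, $H$ lifts on $V\times[0,1]$, so $a$ and $b$ can be chosen continuously on $V$. Thus $h_t$ and $l$ are continuous on every $X\setminus E_n$, and hence measurable.

\smallskip\noindent\emph{Step 2: the gradients are convex in $t$.}
By Lemma \ref{avoid}, for almost every curve $\gamma$ the map $(\tau,t)\mapsto H(\gamma(\tau),t)$ is continuous on $[0,1]^2$. Lift it to $\tY$, and let $a(\tau)$ and $b(\tau)$ be the values of the lift at $t=0$ and $t=1$. Then $c_t(\tau)=\sigma_{a(\tau)b(\tau)}(t)$ is a continuous lift of $h_t\circ\gamma$. The function
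\[ \delta(t)=\td(c_t(0),c_t(1)) \]
is the distance between two geodesics of $\tY$, so it is convex, and \eqref{cover} gives
\begin{equation}\label{key}
d_Y(h_t(\gamma(0)),h_t(\gamma(1)))\le\delta(t)\le\ell(h_t\circ\gamma).
\end{equation}
Suppose that $h_r,h_s\in\Di(X;Y)$ and $t=(1-\theta)r+\theta s$ with $0\le\theta\le1$. By \eqref{key} and (F1), for almost every curve,
\[ d_Y(h_t(\gamma(0)),h_t(\gamma(1)))\le(1-\theta)\delta(r)+\theta\delta(s)\le\int_\gamma\big((1-\theta)g_{h_r}+\theta g_{h_s}\big). \]
The case $r=0$, $s=1$ shows that every $h_t$ lies in $\Di(X;Y)$. Writing $g_t=g_{h_t}$, we therefore have, for all $r,s,\theta\in[0,1]$,
\begin{equation}\label{convex}
g_{(1-\theta)r+\theta s}\le(1-\theta)g_r+\theta g_s\quad\text{a.e.}
\end{equation}
Moreover, the triangle inequality in $\tY$ gives
\begin{equation}\label{ends}
|l(\gamma(0))-l(\gamma(1))|\le\delta(0)+\delta(1)\le\int_\gamma(g_u+g_v).
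\end{equation}
So $l$ is integrable on balls by (F4), and \eqref{speed} shows that $\int_\Omega d_Y(h_t,h_s)\ud\mu\to0$ as $s\to t$, for every bounded domain $\Omega$.

\smallskip\noindent\emph{Step 3: the gradients are continuous in $t$.}
It remains to show that $g_{t_n}\to g_t$ in $L^p(X)$ whenever $t_n\to t$ strictly monotonically. By symmetry let $t_n$ decrease, and put $t_\infty=t$. For $m<n\le\infty$ the number $t_m$ is a convex combination of $t_n$ and $1$, in which $1$ has weight at most $\theta_m=(t_m-t)/(1-t)$. By \eqref{convex},
\[ g_{t_m}\le g_{t_n}+\theta_mg_v\quad\text{a.e.},\qquad m<n\le\infty. \]
Since $\theta_m\to0$, it follows that a.e.
\[ \limsup_m g_{t_m}\le\liminf_n g_{t_n}\qquad\text{and}\qquad\limsup_m g_{t_m}\le g_t. \]
Hence $g_{t_n}$ converges a.e.\ to a Borel function $G$ with $G\le g_t$ a.e. As $g_{t_n}\le g_u+g_v$, it also converges in $L^p(X)$. By \eqref{speed} and (F2), along a subsequence and for almost every curve,
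\[ d_Y(h_t(\gamma(0)),h_t(\gamma(1)))=\lim_nd_Y(h_{t_n}(\gamma(0)),h_{t_n}(\gamma(1)))\le\lim_n\int_\gamma g_{t_n}=\int_\gamma G. \]
Minimality of $g_t$ now gives $G=g_t$ a.e.
\end{proof}

\begin{remark}
Doubling and the Poincar\'e inequality were used only to integrate $l$. If $Y$ is bounded they are not needed, since \eqref{speed} and bounded convergence suffice.
\end{remark}

\subsection{From a H\"older path to a quasihomotopy}

\begin{proof}[Proof of Theorem \ref{B}]
Fix $x_0\in X$ and let $B_j=B(x_0,j)$, $j\ge1$. Below, $C_j$ denotes constants that depend on $j$ but not on $s,t,\lambda,n$. Put $f=d_Y(h_t,h_s)$ and $\eta=(1-\dist(\cdot,B_j))_+$. By the product rule, $\eta f$ has the $p$-weak upper gradient $(g_f+f)\chi_{B_{j+2}}$. Testing the capacity with $\min\{1,\eta f/\lambda\}$, and using (F4) and the hypotheses, we get
\begin{equation}\label{cheb}
\Cp\big(B_j\cap\{d_Y(h_t,h_s)>\lambda\}\big)\le C_j\lambda^{-p}|t-s|^{\beta p},\qquad\lambda>0.
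\end{equation}
Fix $0<\alpha<\beta-1/p$ and set
\[ A_n=\bigcup_{k=1}^{2^n}\big\{d_Y(h_{k2^{-n}},h_{(k-1)2^{-n}})>2^{-\alpha n}\big\}. \]
By \eqref{cheb}, $\Cp(A_n\cap B_j)\le C_j2^{n(1+\alpha p-\beta p)}$, which is summable in $n$.

Write $[t]_n=2^{-n}\lfloor2^nt\rfloor$. Define $H(x,t)=\lim_nh_{[t]_n}(x)$ where the limit exists, and arbitrarily elsewhere. Then $H(\cdot,0)=h_0$ and $H(\cdot,1)=h_1$.

Let $\varepsilon>0$. By (F3) and (F5) there is an open set $E_0$ with $\Cp(E_0)<\varepsilon/2$ off which $h_t$ is continuous for every dyadic $t$. Choose $N_j$ with $\sum_{n\ge N_j}\Cp(A_n\cap B_j)<2^{-j-1}\varepsilon$, and let
\[ E=E_0\cup\bigcup_{j\ge1}\bigcup_{n\ge N_j}(A_n\cap B_j). \]
Then $\Cp(E)<\varepsilon$. The set $E$ is open, because each $A_n\setminus E_0$ is relatively open in $X\setminus E_0$.

Let $x,y\in B_j\setminus E$ and $n\ge N_j$. The numbers $[t]_n$ and $[t]_{n+1}$ are equal or adjacent multiples of $2^{-n-1}$, so $d_Y(h_{[t]_n}(x),h_{[t]_{n+1}}(x))\le2^{-\alpha(n+1)}$. Since $Y$ is complete, the limit defining $H(x,t)$ exists and lies within $c2^{-\alpha n}$ of $h_{[t]_n}(x)$, where $c=(2^\alpha-1)^{-1}$. If $|s-t|\le2^{-n}$, then $[s]_n$ and $[t]_n$ are equal or adjacent multiples of $2^{-n}$, whence
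\[ d_Y(H(x,t),H(y,s))\le(2c+1)2^{-\alpha n}+d_Y(h_{[t]_n}(x),h_{[t]_n}(y)). \]
Let $(y,s)\to(x,t)$ and then $n\to\infty$. This shows that $H$ is continuous on $(X\setminus E)\times[0,1]$.
\end{proof}

\begin{remark}
Embed $Y$ isometrically in a Banach space. Then $g_{d_Y(u,v)}\le g_{u-v}$. So if $X$ is compact, a path that is rectifiable for the norm $\|u\|_p+\|g_u\|_p$ satisfies the hypotheses of Theorem \ref{B} with $\beta=1$, once it is parametrized with constant speed. This is \cite[Corollary 1.3]{S1}.
\end{remark}

\section{Lifts and compactness}\label{s:lift}

\subsection{Lifts to the diagonal cover}
Let $Y$ be connected and locally convex, and let $\Gamma$ be the deck group of $\pi$. The \emph{diagonal cover} is the quotient $\hY=(\tY\times\tY)/\Gamma$ by the diagonal action, with
\[ \phi([a,b])=(\pi(a),\pi(b)),\qquad \hd([a,b],[a',b'])^2=\inf_{\kappa\in\Gamma}\big(\td(a,\kappa a')^2+\td(b,\kappa b')^2\big). \]
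It is a covering space of $Y\times Y$, and $\hd$ is the length metric for which $\phi$ is a local isometry. It is therefore complete and separable, and it is proper when $Y$ is compact, by the Hopf--Rinow theorem. In \cite{S1} the point $[a,b]$ is represented by the local geodesic $\pi\circ\sigma_{ab}$.

\begin{proof}[Proof of Corollary \ref{C}]
Given a $p$-quasihomotopy, put $F(x)=[a,b]$ with $a,b$ as in Step 1 of the proof of Theorem \ref{A}. Then $\phi\circ F=(u,v)$, and $F$ is continuous on every $X\setminus E_n$. Also $\hd(F(\gamma(0)),F(\gamma(1)))\le\delta(0)+\delta(1)$ for almost every curve. By \eqref{ends}, $F\in\Di(X;\hY)$ and $g_F\le g_u+g_v$.

Conversely, the map $Q([a,b],t)=\pi(\sigma_{ab}(t))$ is continuous on $\hY\times[0,1]$. If $F\in\Di(X;\hY)$ lifts $(u,v)$, then $Q(F(x),t)$ is a $p$-quasihomotopy from $u$ to $v$, by (F5).
\end{proof}

\subsection{Controlled homotopies}
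As in \cite{S1}, compactness comes from applying the Rellich--Kondrachov theorem to the lifts. We use two more standard facts, for compact $X$.
\begin{itemize}
\item[(F6)] Bounded subsets of $\Ne(X;\R)$ are precompact in $L^p(X)$ \cite[Section 8]{HK}.
\item[(F7)] An $L^p$-limit of maps $F_j\in\Ne(X;Z)$ with $\sup_j\|g_{F_j}\|_p<\infty$, where $Z$ is complete and separable, has a representative in $\Ne(X;Z)$. Newtonian maps that agree a.e.\ agree q.e. See \cite[Chapter 7]{HKST}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{D}]
Let $F_j$ and $l_j$ be constructed from $H_j$ as above. Then $g_{F_j}\le g_v+g_{u_j}$, and $l_j(x)\le\ell(H_j(x,\cdot))$ q.e.\ by \eqref{cover}. Since $Y$ is compact, some ball $B(o,R)\subset\tY$ meets every $\Gamma$-orbit, so $\hd(F_j,[o,o])\le2R+l_j$. By (F4), the functions $\hd(F_j,z)$ are bounded in $\Ne(X;\R)$ for each $z\in\hY$.

By (F6) and a diagonal argument, we may assume that they converge in $L^p(X)$ and a.e.\ for all $z$ in a countable dense set. For a.e.\ $x$ the sequence $F_j(x)$ is then bounded and has at most one cluster point. As $\hY$ is proper, it converges to a point $F(x)$. The functions $\hd(F_j,F)\le\hd(F_j,z)+\hd(F,z)$ have uniformly integrable $p$th powers, so $F_j\to F$ in $L^p$. By (F7) we may take $F\in\Ne(X;\hY)$.

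The two components of $\phi\circ F$ are Newtonian, and they are $p$-quasihomotopic by Corollary \ref{C}. The second equals $u$ a.e. The first equals $v$ a.e., and hence q.e.
\end{proof}

\end{document}
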